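# A Light Z′ Heterotic-String Vacuum with the Exact E₆SSM Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract**

A light $Z'$ from $E_6$ is usually studied with three complete $\mathbf{27}$'s and one extra pair of doublets, which restores gauge coupling unification. The string derived $Z'$ model of Faraggi and Rizos lacks this pair, and its heavy Higgs fields can make parts of the $\mathbf{27}$'s superheavy. In this paper we construct a standard-like $Z_2\times Z_2$ heterotic orbifold that solves both problems. It has no massless states of fractional electric charge. Four singlet VEVs cancel its Fayet–Iliopoulos term along a direction that is flat to all orders in perturbation theory. The unbroken observable group is the Standard Model times the anomaly free, family universal $U(1)_N$, under which right-handed neutrinos are neutral. Selection rules fix the form of the mass matrices to all orders. The massless states with Standard Model charges are exactly those of the Exceptional Supersymmetric Standard Model (E₆SSM). A top quark Yukawa coupling arises at the cubic level. Realistic flavour, neutrino masses and proton stability are not obtained.

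## 1 Introduction

Heterotic compactifications have more gauge symmetry than the Standard Model uses, and an extra $Z'$ is one of the few remnants that could appear at accessible energies. The best studied family universal candidates lie in $E_6$. One of them, $U(1)_N$, leaves the right-handed neutrino neutral, so it can be broken at a low scale without fixing the seesaw scale [1]. With the $N$ charges as subscripts,

$$\mathbf{27}=(Q,u,e)_{1}+(d,L)_{2}+\nu_{0}+(D,\bar H)_{-2}+(\bar D,H)_{-3}+S_{5}.\tag{1.1}$$

Here $u,d,e,\nu$ are left-handed antiparticles, $D,\bar D$ are the extra triplets, and $\bar H,H$ are the up-type and down-type Higgs doublets. The E₆SSM [2] contains three $\mathbf{27}$'s and one further pair with the quantum numbers of $L+\bar H$. This pair is needed for unification.

Deriving such a theory from the string has been difficult. In most free fermionic models the symmetry $U(1)_\zeta$ in $E_6\to SO(10)\times U(1)_\zeta$ is anomalous [3]. A route to standard-like models with a light $Z'$ was outlined in [4], without an explicit example. Faraggi and Rizos [5] then used spinor–vector self-duality to find a three generation Pati–Salam model with anomaly free $U(1)_\zeta$. Its $Z'$ charge is proportional to $N$, and it remains the reference construction [6].

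Two problems are left open by that model. The first is unification. The analysis of [7] uses the E₆SSM content, but notes that the string spectrum has no spare bi-doublets. The second is the vacuum. The flat direction given in [5] leaves the Pati–Salam group unbroken. Eq. (1.1) shows that $L\bar H$ and $dD$ are neutral under $U(1)_N$. The VEV that breaks the Pati–Salam group can therefore make these states superheavy, and the cubic superpotential of [5] contains such couplings. Anomaly freedom alone does not keep the $\mathbf{27}$'s light.

Related spectra have been obtained in field theory orbifolds [8] and in semi-local F-theory models [9]. Heterotic $Z_8$ orbifolds with a non-anomalous $U(1)'$ and vector-like exotics were studied in [10]. We know of no compact string vacuum in which the E₆SSM spectrum has been derived.

In this paper we construct one. We show that the orbifold defined by eqs. (2.2) and (2.3) has no massless states of fractional electric charge. It has a supersymmetric vacuum with observable group

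$$SU(3)_C\times SU(2)_L\times U(1)_Y\times U(1)_N,$$

whose massless Standard Model charged states are exactly those of

$$3\times\mathbf{27}+(L+\bar H).\tag{1.2}$$

Flatness and the spectrum hold to all orders in perturbation theory, at weak coupling and for generic geometric moduli. Spacetime non-perturbative effects are not included.

We draw on three earlier ideas: the removal of fractional charges by projection phases [11] or by a free action [12], the missing partner mechanism [13], and the vanishing of couplings through holomorphy [14].

## 2 A string derived $U(1)_N$ model

We do not require self-duality. The generator $N$ lies in the subgroup $SO(10)'\subset E_6$ that leaves $\nu$ invariant [1]. Under this subgroup $(d,L,D,\bar H)$ is a $\mathbf{10}$, so extra copies of it add no $U(1)_N$ anomaly. We arrange for two twisted sectors to give three $\mathbf{27}$'s, and for the remaining one to give two extra $\mathbf{10}$'s. The vacuum will remove the surplus except for one pair of doublets.

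We use the bosonic formulation of the $E_8\times E_8$ string on $T^6/(Z_2\times Z_2)$ [15], in the conventions of [16]. The $I$-th two-torus is spanned by $e_{2I-1},e_{2I}$. The twist $\theta_I$ fixes this torus and reverses the other two, with

$$v_1=(0,\tfrac12,-\tfrac12),\qquad v_2=(-\tfrac12,0,\tfrac12),\qquad v_3=v_1+v_2 .$$

The $E_8$ lattice $\Gamma$ consists of the vectors with even sum whose entries are all integer or all half-integer. We write $\epsilon_1,\dots,\epsilon_5,\eta_1,\eta_2,\eta_3$ for the unit vectors, and choose four elements of $\Gamma$:

$$\begin{aligned}x&=(2,0,0,0,0;\,0,0,0), & y&=(\tfrac32,-\tfrac12,-\tfrac12,-\tfrac12,-\tfrac12;\,-\tfrac12,-\tfrac12,-\tfrac12),\\ \ell&=(0,0,0,1,-1;\,0,0,0), & z&=(0,1,-1,0,0;\,1,-1,0).\end{aligned}\tag{2.1}$$

They are independent modulo $2\Gamma$, and they are mutually orthogonal except for $x\cdot y=3$. The shifts are those of the standard embedding, $V_I=(0^5;v_I)(0^8)$. The Wilson lines are

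$$2W_1=(y)(y),\quad 2W_2=(\ell)(\ell),\quad 2W_3=(x)(-x),\quad 2W_4=(0)(z),\quad W_5=W_6=0,\tag{2.2}$$

where the two brackets refer to the observable and hidden $E_8$. The Wilson lines are orthogonal to each other and to the shifts, and $W_{1,2,3,4}^2=2,1,2,1$. Hence the modular invariance conditions, eq. (7) of [16], hold.

We also turn on generalised discrete torsion, with $d_{24}=d_{26}=d_{35}=\frac12$ in eq. (41) of [16]. For space group elements $g,h$ with translations $n_\alpha e_\alpha$ and $m_\alpha e_\alpha$,

$$\varepsilon(g,h)=(-1)^{\,n_2m_4+n_4m_2+n_2m_6+n_6m_2+n_3m_5+n_5m_3}.\tag{2.3}$$

A state in the sector $g$ has gauge momentum $p\in(\Gamma\oplus\Gamma)+V_g$, where $V_g$ is the local shift. It also has an $H$-momentum $q$ and oscillator numbers $\tilde N,\tilde N^*$. It is physical if, for every $h$ commuting with $g$,

$$\varepsilon(g,h)\,\exp 2\pi i\left[p\cdot V_h-(q-\tilde N+\tilde N^*)\cdot v_h-\tfrac12(V_g\cdot V_h-v_g\cdot v_h)\right]=1.\tag{2.4}$$

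### 2.1 The massless spectrum

The roots that have even product with $x$, $y$ and $\ell$ are the differences of two unit vectors with both positions in $\{1,2,3,6,7,8\}$ or both in $\{4,5\}$. In the hidden $E_8$, the vector $z$ splits the first set into $\{2,3,6,7\}$ and $\{1,8\}$. In the observable $E_8$, the shifts remove from the gauge group the roots that involve an $\eta_I$. The gauge group is therefore

$$\text{observable}:\ SU(3)\times SU(2)\times U(1)^5,\qquad \text{hidden}:\ SU(4)\times SU(2)^2\times U(1)^3 .$$

We set

$$Y=(-\tfrac13,-\tfrac13,-\tfrac13,\tfrac12,\tfrac12;\,0,0,0),\qquad N=(\tfrac12,\tfrac12,\tfrac12,\tfrac12,\tfrac12;\,\tfrac52,\tfrac52,\tfrac52).$$

The hypercharge has its canonical $SU(5)$ normalisation.

The removed roots give the untwisted matter. There are three triplets $T_I$ of weight $\epsilon_i-\eta_I$, $i\le3$, their conjugates $\bar T_I$, and six singlets of weight $\eta_I-\eta_J$. There are also six geometric moduli. Under $SU(3)\times SU(2)\times U(1)_Y\times U(1)_N$, $T_I$ transforms as $D$ and $\bar T_I$ as $d$.

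The sector $\theta_I$ has sixteen fixed tori, labelled by the four $n_\alpha\in\{0,1\}$ with $\alpha\ne 2I-1,2I$. Massless states have $p^2=\frac32$, or $p^2=\frac12$ and one oscillator. Write $2p=(\lambda)(\lambda')$. Then $\lambda^2+\lambda'^2$ equals $6$ or $2$, and

$$\lambda\equiv 2V_I+n_1y+n_2\ell+n_3x,\qquad \lambda'\equiv n_1y+n_2\ell+n_3x+n_4z\pmod{2\Gamma}.\tag{2.5}$$

We use a standard property of $\Gamma/2\Gamma$. Each non-zero class either has norm $2$ modulo $4$ and contains one pair of roots, or has norm $0$ modulo $4$ and contains sixteen vectors of norm four. For the two translations along the fixed torus, eq. (2.4) becomes

$$e^{2\pi i\,p\cdot W_\alpha}\,\varepsilon(g,e_\alpha)=1,\qquad \alpha=2I-1,\,2I.\tag{2.6}$$

We first use this condition to remove the fixed tori that would give exotic states.

- In the sector $\theta_3$ we have $W_5=W_6=0$, so eq. (2.6) forces $n_2=n_3=0$.
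- In the sector $\theta_2$, suppose $n_2=1$. The class of $\lambda$ is non-zero with norm $0$ modulo $4$, so $\lambda'$ is a root. It equals $\pm\ell$ for $n_1=0$, and $\pm\frac12(-1,-1,-1,1,1;-1,-1,-1)$ for $n_1=1$. Both are orthogonal to $z$, whereas $\varepsilon(g,e_4)=-1$. All these states are projected out.
- In the sector $\theta_1$, $n_1=n_2=0$ by definition.

Thus every surviving state has $n_2=0$ and $n_1n_3=0$, and so $\lambda'^2\equiv0$ modulo $4$.

The remaining projection selects the left-chiral states. We take $h=(\theta_2,n_5e_5+n_6e_6)$, $(\theta_1,n_5e_5+n_6e_6)$ and $(\theta_1,n_4e_4)$ for $I=1,2,3$, respectively. Left-chiral scalars have $q=-\frac12$ in the two twisted tori. For states without oscillators, eq. (2.4) gives, modulo one,

$$\theta_1:\ p\cdot V_2\equiv-\tfrac14+\tfrac12n_3n_5,\qquad \theta_2:\ p\cdot V_1\equiv\tfrac14,\qquad \theta_3:\ p\cdot V_1\equiv-\tfrac14+n_4(\tfrac12-p\cdot W_4).\tag{2.7}$$

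Consider first the tori with $n_1=n_3=n_4=0$. Here $\lambda'=0$, and the chirality projection is that of the standard embedding. It leaves one $\mathbf{27}$, one singlet $\chi$, and four oscillator singlets $\zeta$, two with each of the weights $\pm V_I$. Define

$$\sigma=\tfrac12\sum_i\epsilon_i,\qquad \tau=\tfrac12\sum_I\eta_I,\qquad t_I=\tfrac12\eta_I-\tfrac13\tau,\qquad \omega=-\sigma+\tfrac13\tau .$$

The $t_I$ are orthogonal to $E_6$ and obey $t_1+t_2+t_3=0$. Each weight of the $\mathbf{27}$ is an $E_6$ weight plus $t_I$. In particular, $\nu$ has weight $\omega+t_I$. The singlet $\chi$ has weight $-3t_I$. Table 1 lists the weights and the charge $K=3\,\omega\cdot p$.

| fields | $p-\frac12\eta_I$ | $N$ | $K$ | $(-1)^{p\cdot x}$ | $(-1)^{p\cdot y}$ |
|---|---|---|---|---|---|
| $Q,u,e$ | $-\sigma+\epsilon_i+\epsilon_j$ | $1$ | $1$ | $-$ | $-$ |
| $d,L$ | $\sigma-\epsilon_i$ | $2$ | $-2$ | $-$ | $+$ |
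| $\nu$ | $-\sigma$ | $0$ | $4$ | $-$ | $+$ |
| $D,\bar H$ | $\epsilon_i-\tau$ | $-2$ | $-2$ | $+$ | $+$ |
| $\bar D,H$ | $-\epsilon_i-\tau$ | $-3$ | $1$ | $+$ | $-$ |
| $S$ | $\tau$ | $5$ | $1$ | $+$ | $-$ |

*Table 1. The $\mathbf{27}$ of the sector $\theta_I$. The product $p\cdot\ell$ is odd exactly on the doublets. The singlets $\chi,\zeta$ have $N=K=0$ and are orthogonal to $x,y,\ell$.*

In the sector $\theta_1$, eq. (2.6) requires $p\cdot y\equiv0$ and $p\cdot\ell\equiv n_6$ modulo two. In the sector $\theta_2$ it requires $p\cdot x\equiv n_5$. In the sector $\theta_3$ it imposes nothing further. The result is table 2. Below, a superscript on a field gives its sector and a subscript gives $n_5n_6$.

| sector | $n_5n_6$ | fields on each fixed torus |
|---|---|---|
| $\theta_1$ | $00,\ 10$ | $D,\ d,\ \nu,\ \chi,\ 4\zeta$ |
| $\theta_1$ | $01,\ 11$ | $\bar H,\ L$ |
| $\theta_2$ | $00,\ 01$ | $D,\ \bar H,\ \bar D,\ H,\ S,\ \chi,\ 4\zeta$ |
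| $\theta_2$ | $10,\ 11$ | $Q,\ u,\ e,\ d,\ L,\ \nu$ |
| $\theta_3$ | $00$ (one torus) | $\mathbf{27},\ \chi,\ 4\zeta$ |

*Table 2. Twisted matter that is neutral under the hidden group.*

On the other surviving tori the class of $\lambda'$ is non-zero. Hence $\lambda'^2=4$, and $\lambda$ is one of the two roots in its class. Eq. (2.5) then gives the observable weights in table 3, where $r_I=\frac12(\sigma-\tau+\eta_I)$. The signs follow from eq. (2.7).

| sector | $(n_1,n_3,n_4)$ | observable weight | $N$ | number of states |
|---|---|---|---|---|
| $\theta_1$ | $(0,0,1)$ | $V_1$ | $0$ | 16 |
| $\theta_1$ | $(0,1,0),\ (0,1,1)$ | $\pm\frac12(\eta_2+\eta_3)$ | $\pm\frac52$ | 16 of each sign |
| $\theta_2$ | $(1,0,0)$ | $r_2$ | $0$ | 16 |
| $\theta_3$ | $(1,0,0)$ | $r_3$ | $0$ | 16 |
| $\theta_3$ | $(0,0,1)$ | $V_3$ | $0$ | 16 |
| $\theta_3$ | $(1,0,1)$ | $\pm r_3$ | $0$ | 8 of each sign |

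*Table 3. Twisted matter with non-zero hidden weight.*

The multiplicities are found as follows. The sum over $n_6$ in the sector $\theta_1$ undoes the $e_2$ projection, and the sum over $n_5$ in the sector $\theta_2$ undoes the $e_3$ projection. The other conditions divide the sixteen vectors $\lambda'$ in half, as we now check.

- The class of $z$ consists of vectors with entries $\pm1$ on $\{2,3,6,7\}$ or on $\{1,4,5,8\}$, with an even number of minus signs. The product $\lambda'\cdot y/2$ is even for six of the first kind and two of the second. The product $\lambda'\cdot z/4$ is always an integer.
- The class of $y$ consists of the permutations of $\pm y$. The class of $y+z$ is obtained by reversing the signs on the support of $z$. In both, $\lambda'\cdot z/2$ is odd exactly when the entry $\pm\frac32$ lies on that support.
- For $n_3=1$ the product $\lambda'\cdot y$ is odd, so the $e_1$ projection keeps one of $\pm\lambda'$.

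The first five entries of each observable weight in table 3 are equal. These states are therefore $SU(5)$ singlets. Hence no massless state has fractional electric charge. The states with $N=\pm\frac52$ are analogues of the Wilsonian singlets of [5].

We next compute the anomalous $U(1)$ by summing the weights of all chiral multiplets. The untwisted states cancel in pairs, and so do the hidden components. A complete $\mathbf{27}$ sums to $27t_I$, and $(d,L,D,\bar H)$ sums to $-5\omega+10t_I$. Tables 2 and 3 thus contribute, respectively,

$$-8\omega+16t_1+48t_2+24t_3=(4^5;-8,8,-4),\qquad 16(V_1+V_3+r_2+r_3)=(8^5;-16,16,-8),$$

where $4^5$ denotes five equal entries. The total is

$$\sum p=24\,a,\qquad a=\left((\tfrac12)^5;-1,1,-\tfrac12\right)=-\omega-t_1+3t_2 .\tag{2.8}$$

This can be checked independently. Green–Schwarz universality [17] requires $a$ to equal the mixed $SU(3)^2$ anomaly, with index $\frac12$ for a triplet. The three sectors contribute $(-\omega+2t_1)+6t_2+3t_3$ to that anomaly, which is indeed $a$.

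Since $Y\cdot a=N\cdot a=0$, both $U(1)_Y$ and $U(1)_N$ are anomaly free. The symmetry $U(1)_\zeta$, generated by $\eta_1+\eta_2+\eta_3$, is anomalous.

### 2.2 The superpotential and the flat direction

We use three standard selection rules [18, 19].

1. Every term is gauge invariant.
2. By the space group rule, the sums of $n_5$ and of $n_6$ over the fields in a term are even.
3. The rotation of the second torus by $\pi$ is an $R$-symmetry under which the superpotential is odd. The geometric moduli are even. So are the $\theta_2$-twisted fields without oscillators, because they have no $H$-momentum in that torus and the rotation fixes their constructing elements. No term can be built from these fields alone.

The superpotential receives no string loop corrections [20].

We give VEVs to the four fields

$$\nu_1\equiv\nu^1_{10},\qquad \nu_2\equiv\nu^2_{10},\qquad \chi_2\equiv\chi^2_{01},\qquad \chi_3\equiv\chi^3 .\tag{2.9}$$

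They are singlets of every non-Abelian factor and have no hidden charges. The Fayet–Iliopoulos term is a positive multiple of $\sum p$ [21]. The $D$-flatness condition is therefore

$$\sum_\phi|\phi|^2p_\phi=-\xi\,a,$$

with $\xi>0$ of order $g^2M_P^2$ times a loop factor. Using $t_1+t_2+t_3=0$, we find the solution

$$|\nu_1|^2=\xi-3r,\qquad |\nu_2|^2=3r,\qquad |\chi_2|^2=\xi+2r,\qquad |\chi_3|^2=r,\qquad 0<r<\xi/3 .\tag{2.10}$$

The vector $-a$ lies in the interior of the cone generated by the four weights. The solution therefore persists under small corrections to the Kähler potential.

The four weights span the space of $\omega,t_1,t_2$. Its orthogonal complement is spanned by the Standard Model Cartan generators and $N$. The unbroken observable group is thus $SU(3)\times SU(2)\times U(1)_Y\times U(1)_N$. The hidden group is unbroken.

To prove $F$-flatness, we exclude every term

$$M\quad\text{or}\quad XM,\qquad M=\nu_1^{a_1}\nu_2^{a_2}\chi_2^{\,b}\chi_3^{\,c},$$

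where $X$ is any massless field and the coefficient is any function of the moduli.

A non-constant $M$ is never gauge invariant. Its $K$ charge forces $a_1=a_2=0$, and the independence of $t_2$ and $t_3$ then forces $b=c=0$. There is no term in the moduli alone at the orbifold point.

In $XM$, the field $X$ must be neutral under the unbroken group. This excludes all of table 3. It leaves the fields $\nu$, $\chi$, $\zeta$, the untwisted singlets and the moduli. All of these have $K\ge0$. Hence $a_1=a_2=0$, and $X$ has weight $3bt_2+3ct_3$.

The $\eta_1$ component of this weight is $-(b+c)/2$, so $b+c\le2$. The weights $3t_2$, $3t_3$, $6t_2$ and $6t_3$ do not occur in the spectrum. The only candidate is $b=c=1$, with $X$ one of the fields $\chi^1$. Rule 2 requires this field to lie at $n_5n_6=01$, where table 2 has no $\chi^1$.

The superpotential and all its first derivatives therefore vanish identically along (2.9). With eq. (2.10), this gives a supersymmetric Minkowski vacuum to all orders.

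### 2.3 The mass matrices and the light spectrum

The fields $Q,u,e,\bar D,H$ have no conjugates under the unbroken group. Their three copies, and the three singlets $S$, remain massless. Charged mass terms can only pair $L$ with $\bar H$, or one of $d,\bar T$ with one of $D,T$. We now list all such terms, multiplied by any monomial $M$.

The fields $T_I$ and $\bar T_I$ have $K=-2$ and $K=2$. Their components orthogonal to $E_6$ are $-2t_I$ and $2t_I$. Conservation of $K$ requires no factor of $\nu$ if the pair contains a $\bar T$, and exactly one otherwise.

Let $\sum k_It_I$ be the weight orthogonal to $E_6$ of all factors other than $\chi_2,\chi_3$. Each twisted field of the sector $\theta_I$ adds $1$ to $k_I$, while $T_I$ adds $-2$ and $\bar T_I$ adds $2$. Gauge invariance requires

$$k_2-k_1=3b\ge0,\qquad k_3-k_1=3c\ge0 .\tag{2.11}$$

There are four cases.

**(a) Two twisted fields and one $\nu$.** The $k_I$ are non-negative and sum to three, and $k_1+k_2\ge1$. Hence $k=(1,1,1)$ or $(0,3,0)$. The second choice gives a term made of four $\theta_2$-twisted fields, which rule 3 forbids. The first gives a cubic term. By rule 2, its $\theta_1$ and $\theta_2$ fields both lie at $n_5n_6=10$.

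**(b) $T_I$, one $d$ and one $\nu$.** The $k_I$ sum to zero and at most one is negative. Hence $k=(0,0,0)$ or $(-2,1,1)$. The second choice gives $T_1d^3\nu_2\chi_2\chi_3$, which violates rule 2. The first gives a cubic term with $d$ and $\nu$ on the same fixed torus.

**(c) $\bar T_I$ and one $D$.** Only $k=(0,3,0)$ and $(0,0,3)$ are possible. They give cubic terms with $D$ and $\chi$ on the same fixed torus.

**(d) $\bar T_I$ and $T_J$.** Only $k=0$ is possible. This would be a mass term with no VEV, which is absent because the states are massless at the orbifold point.

To all orders, the charged mass terms are therefore

$$\begin{aligned}W_{\rm mass}={}&\nu_1\left(T_1\,d^1_{10}+D^3d^2_{10}+\bar H^3L^2_{10}\right)+\nu_2\left(T_2\,d^2_{10}+D^3d^1_{10}+D^1_{10}\,d^3\right)\\&+\chi_2\,\bar T_2\,D^2_{01}+\chi_3\,\bar T_3\,D^3,\end{aligned}\tag{2.12}$$

with the coefficients suppressed.

Each coefficient is non-zero. In a coupling between three different twisted sectors, the three fixed tori meet at a single point. Each two-torus then carries two twist fields at the same fixed point. The correlator is a product of twist field two-point functions, multiplied by a component of the $E_6$ cubic invariant [18]. Only one intersection contributes, so the torsion phases cannot produce a cancellation.

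The couplings of $T_I$ and $\bar T_I$ descend from six dimensional gauge interactions. The twisted fields involved belong to the $\mathbf{56}$ of the local $E_7$, and $T_I,\bar T_I$ are components of its gauge field along the fixed torus. The $\mathbf{56}$ is minuscule, so a root generator has a non-zero matrix element between any two weights that differ by that root.

Order the heavy triplets as $(T_1,T_2,D^1_{10},D^2_{01},D^3)$ and the heavy antitriplets as $(d^1_{10},d^2_{10},d^3,\bar T_2,\bar T_3)$. Their mass matrix is

$$\begin{pmatrix}\nu_1&0&0&0&0\\0&\nu_2&0&0&0\\0&0&\nu_2&0&0\\0&0&0&\chi_2&0\\\nu_2&\nu_1&0&0&\chi_3\end{pmatrix}.\tag{2.13}$$

It has rank five everywhere along (2.10). No other triplet appears in eq. (2.12). Hence exactly five of the eight triplet pairs become heavy. Exactly one of the five pairs $(L,\bar H)$ becomes heavy. Table 4 lists the remaining states.

| type | massless fields | number |
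|---|---|---|
| $Q,\ u,\ e$ | $\theta_2$ at $10$ and $11$; $\theta_3$ | 3 each |
| $\bar D,\ H,\ S$ | $\theta_2$ at $00$ and $01$; $\theta_3$ | 3 each |
| $d$ | $d^1_{00},\ d^2_{11},\ \bar T_1$ | 3 |
| $D$ | $D^1_{00},\ D^2_{00},\ T_3$ | 3 |
| $L$ | $L^1_{01},\ L^1_{11},\ L^2_{11},\ L^3$ | 4 |
| $\bar H$ | $\bar H^1_{01},\ \bar H^1_{11},\ \bar H^2_{00},\ \bar H^2_{01}$ | 4 |

*Table 4. The light observable spectrum. Three right-handed neutrinos, $\nu^1_{00},\nu^2_{11},\nu^3$, have no VEV and complete the $\mathbf{27}$'s.*

This proves eq. (1.2). The charged spectrum agrees, including the $Z'$ charges, with the one assumed in [2] and in table 3 of [7]. Its one-loop beta function coefficients are

$$(b_1,b_2,b_3)=(\tfrac{48}{5},4,0)=(\tfrac{33}{5},1,-3)+(3,3,3).$$

Their differences are those of the MSSM.

The same arguments give the following non-zero cubic couplings among the light fields:

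$$\begin{aligned}W\supset{}&\bar H^1_{11}\left(Q^2_{11}u^3+Q^3u^2_{11}\right)+Q^3d^1_{00}H^2_{00}+e^3L^1_{01}H^2_{01}\\&+S^3\left(\bar H^1_{01}H^2_{01}+D^1_{00}\bar D^2_{00}+T_3\bar D^3\right).\end{aligned}\tag{2.14}$$

These include a top quark Yukawa coupling, down quark and charged lepton couplings, and the $S\bar HH$ and $SD\bar D$ terms of the E₆SSM.

## 3 Conclusions

The model of Faraggi and Rizos showed that a family universal $Z'$ from $E_6$ can be anomaly free in a three generation heterotic string model. It did not supply the doublets needed for unification, nor a vacuum with the Pati–Salam group broken and the $\mathbf{27}$'s light.

In this paper we obtained both the doublets and a vacuum with light $\mathbf{27}$'s. The construction keeps the absence of massless fractional charges and the cubic top Yukawa coupling. The non-Abelian symmetry is reduced to that of the Standard Model by Wilson lines. The VEVs that cancel the Fayet–Iliopoulos term break the three unwanted observable $U(1)$'s and leave exactly the charged spectrum of the E₆SSM. Spinor–vector self-duality is not required, since only $U(1)_N$ has to be anomaly free.

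The vacuum is not a complete phenomenological model, for several reasons.

- The first term of eq. (2.14) gives two heavy up-type quarks, and we have not obtained masses for all the light states after $Z'$ breaking.
- As in [5], the extra triplets have couplings that violate baryon number, here for example $T_3(Q^3Q^3+u^3e^3)$. We have not established a matter parity.
- The unbroken gauge group allows Majorana masses for the right-handed neutrinos, but they vanish in perturbation theory because every VEV has $K\ge0$. Hidden sector states with $K<0$ exist in table 3, and their condensation is a possible source that we have not analysed.

Supersymmetry breaking, which would set the $Z'$ mass, and moduli stabilisation also remain to be studied.
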